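\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dem}{\par\noindent\underline{\bf Proof:} }
\newcommand{\rem}{\par\noindent\underline{\bf Remark:} }
\newcommand{\fin}{\hfill$\bullet$\par\medskip}

\begin{document}

\title{Scorza varieties and Peirce decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnotetext{{\it AMS mathematical classification\/}: 14N05, 14M07, 17C20.}}

\begin{center}
{\bf Abstract}
\end{center}

If a smooth complex projective variety has secant defect $\delta>0$, and if its
$(k-1)$-secant variety does not fill its linear span, then its dimension is at
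least $k\delta$. The $k$-Scorza varieties are the cases of equality (section
\ref{rappels} gives the formal definition). They were classified by F.L. Zak
\cite[ch.~VI]{zak}. The answer is best stated, as in \cite{chaput}, in terms of
Jordan algebras, that is, commutative algebras in which the multiplications by
$A$ and by $A^2$ always commute:

\begin{theo}[Zak]\label{principal}
Let $k\geq 2$. Up to projective equivalence, a variety is $k$-Scorza if and
only if it is the variety $X_J\subset\p J$ of rank one elements of a simple
complex Jordan algebra $J$ of rank $k+1$. The list is therefore: the Veronese
variety $v_2(\p^k)$, the Segre variety $\p^k\times\p^k$, the Grassmannian
$G(2,2k+2)$ and, for $k=2$, the $16$-dimensional $E_6$-variety.
\end{theo}

For $k=2$, the case of Severi varieties, several approaches are available
\cite{zak,landsberg,severi,russo,nash}. For arbitrary $k$, the proofs I know
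are those of Zak and of P.-E. Chaput \cite{chaput}. Chaput builds the algebra
from the equation of the last proper secant variety. He takes three results
from Zak's proof: the entry loci are again Scorza varieties, this secant
variety is not a cone, and it has degree $k+1$. (On a delicate point in the
first one, the smoothness of entry loci, see \cite[remark 3.17]{cc}.) He then
argues by induction on $k$, and gets the Jordan identity from a theorem of
McCrimmon \cite{mccrimmon} or from the theory of prehomogeneous symmetric
spaces \cite{bertram}.

The proof given here uses none of these results, no induction and no group
action. It has three short steps. The pairwise intersections of $k+1$ general
tangent spaces split the ambient space like the entries of a Hermitian matrix.
Comparing two such splittings gives the degree of the last secant variety. The
product is then diagonal in these splittings, which makes the Jordan identity
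evident. The only geometric inputs are Terracini's lemma, the trisecant lemma,
uniform position and the connectedness theorem. As in \cite{chaput}, the list
of simple Jordan algebras is taken as known.

\section{Scorza varieties and classical tools}\label{rappels}

Throughout, $X\subset\p^N=\p V$ is a smooth irreducible complex projective
variety of dimension $n\geq 1$, contained in no hyperplane. For $Y\subset\p V$,
I write $\widehat Y\subset V-\{0\}$ for the cone over $Y$. Let $S^iX$ be the
join of $i+1$ copies of $X$, and $k_0$ the first index with $S^{k_0}X=\p^N$.
The defects of $X$ are
$$\delta_i=n+1+\dim S^{i-1}X-\dim S^iX,\qquad \delta=\delta_1 .$$

\begin{defi}[Scorza varieties]\label{def}
Let $k\geq2$. The variety $X$ is $k$-Scorza if $k_0=k$, $n=k\delta$ and
$\delta_i=i\delta$ for $1\leq i\leq k$.
\end{defi}

\rem This is the convention of \cite{chaput}. Zak only asks that
$k=[n/\delta]$. This also lets in $\p^k\times\p^{k+1}$ and $G(2,2k+3)$, which
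are not of the form $X_J$ and are not considered here.

\medskip
For a $k$-Scorza variety, $\dim S^iX-\dim S^{i-1}X=1+(k-i)\delta$. Thus
$S^{k-1}X$ is a hypersurface, and
\begin{equation}\label{dimV}
\dim V=k+1+\frac{k(k+1)}{2}\,\delta .
\end{equation}
In particular $X$ has codimension at least $3$.

Here are the four general facts that will be used. The first is generic
smoothness for the addition map. The next two are proved for curves in
\cite[ch.~III, \S1]{acgh}, and follow in general by taking linear sections.
The last is in \cite{fh}.
\begin{itemize}
\item {\it Terracini's lemma.} If $Y_1,\ldots,Y_m\subset\p V$ are irreducible
and the $y_i\in\widehat Y_i$ are general, the cone over their join is smooth at
$\sum y_i$, with tangent space $\sum T_{y_i}\widehat Y_i$.
\item {\it Trisecant lemma.} If $X$ has codimension at least $2$, the line
through two general points of $X$ contains no other point of $X$.
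\item {\it Uniform position.} Let $Y\subset\p^N$, $N\geq2$, be an irreducible
hypersurface of degree $d\geq m$. Consider the tuples $(\ell,P_1,\ldots,P_m)$,
where $\ell$ is a line meeting $Y$ in exactly $d$ points and the $P_i$ are
distinct points of $\ell\cap Y$. They form an irreducible variety.
\item {\it Connectedness theorem.} If $Y$ is projective and irreducible of
dimension greater than $m$, and $f:Y\to\p^m\times\p^m$ is finite, then the
preimage of the diagonal is connected.
\end{itemize}

The smoothness of $X$ enters through the following form of Zak's theorem on
tangencies \cite[ch.~I]{zak}. I include the usual proof.

\begin{lemm}[Zak]\label{tangence}
Suppose that a hyperplane $H$ is tangent to $X$ along a closed irreducible
subvariety $\Gamma$. Then $T_w\widehat\Gamma\cap T_x\hX=0$ for general
$w\in\widehat\Gamma$ and $x\in\hX$.
\end{lemm}

\dem Let $Y$ be the join of $\Gamma$ and $X$, and $s$ its dimension. If the
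lemma fails, then $s\leq\dim\Gamma+n$ by Terracini's lemma. The embedded
tangent spaces of $X$ at the points of $\Gamma$ lie in $Y\cap H$. Since
$X\not\subset H$, we have $Y\neq X$ and $Y\not\subset H$. A general linear
space of codimension $s$ therefore misses $X$ and $Y\cap H$, and it meets a
line through two distinct points $w\in\Gamma$, $x\in X$.

The projection from this space is a finite map $\pi:X\to\p^{s-1}$ with
$\pi(w)=\pi(x)$. It is an immersion at every point of $\Gamma$. So the diagonal
of $\Gamma$ is a proper, open and closed subset of
$\{(a,b)\in\Gamma\times X:\pi(a)=\pi(b)\}$. This contradicts the connectedness
theorem.
\fin

Finally, let me fix the language for Jordan algebras (see \cite{faraut},
chapters V and VIII). Multiplication by $A$ is written $M_A$. The rank of a
unital algebra $J$ is the dimension of the unital subalgebra generated by a
general element. An element $x\neq0$ has rank one if the image of
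$2M_x^2-M_{x^2}$ lies in $\C x$.

The simple complex Jordan algebras of rank $k+1\geq3$ are the complexified
Hermitian matrices of size $k+1$ over the real normed algebra of dimension
$a=1,2,4$, or $8$ if $k=2$. They have dimension $k+1+ak(k+1)/2$. The
corresponding varieties $X_J$ are those listed in theorem \ref{principal}, in
this order. They are smooth, irreducible and non-degenerate, of dimension $ka$.

One half of theorem \ref{principal} can be read from this list. For $a=1,2,4$,
the variety $S^{k-m}X_J$ consists respectively of the symmetric or square
matrices of corank at least $m$, or of the skew-symmetric matrices of corank at
least $2m$. For $a=8$, $S^1X_J$ is the cubic hypersurface $\{\det=0\}$ of
$\p^{26}$. In all cases $S^{k-m}X_J$ has codimension $m+am(m-1)/2$. This gives
$k_0=k$ and $\delta_i=ia$, so $X_J$ is $k$-Scorza. The next three sections
prove the other half.

\section{Identifying the Peirce spaces}

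Let $X$ be a $k$-Scorza variety. Let $Q$ be an irreducible equation of
$S^{k-1}X$, and $\Sigma=\{Q=0\}\subset V$. At a smooth point $P$ of $\Sigma$,
denote by $L_P\subset T_P\Sigma$ the kernel of the differential of the Gauss
map $g:P\mapsto T_P\Sigma$. Given $x_0,\ldots,x_k\in\hX$, set
$$T_i=T_{x_i}\hX,\qquad V_{ii}=\C x_i,\qquad V_{ij}=T_i\cap T_j\ \ (i\neq j),
\qquad V^l=\sum_{i,j\neq l}V_{ij}.$$

\begin{prop}\label{peirce}
There is a dense open subset of $X^{k+1}$ above which every
$(x_0,\ldots,x_k)\in\hX^{k+1}$ has the following properties.
\begin{enumerate}
\item For $i\neq j$, $\dim V_{ij}=\delta$, and the line $(x_ix_j)$ contains
exactly two points of $X$.
\item $T_i=\bigoplus_jV_{ij}$ and $V=\bigoplus_{i\leq j}V_{ij}$.
\item If $P=\sum_{i\neq l}c_ix_i$, with all $c_i\neq0$, is a smooth point of
$\Sigma$, then $x_i\in L_P\subset V^l$ for all $i\neq l$.
\end{enumerate}
\end{prop}

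A tuple lying above this open set will be called a {\it frame}.

\medskip
\rem The model is the Peirce decomposition \cite[ch.~IV]{faraut}. The $x_i$
play the role of the diagonal matrix units, $V_{ij}$ is the entry $(i,j)$, and
$V^l$ is the space of matrices whose $l$-th row and column vanish. The proof is
a first-order version of the study of contact loci in \cite[ch.~V]{zak} and
\cite[\S3]{cc}.

\medskip
\dem Point 1 follows from Terracini's lemma and the trisecant lemma.

Consider the map $\gamma(x_1,\ldots,x_k)=T_1+\cdots+T_k$, defined on the dense
open subset of $\hX^k$ where this sum has the dimension of $\Sigma$. Let
$K\subset T_1\times\cdots\times T_k$ be the kernel of its differential, and
$W_i\subset T_i$ the $i$-th projection of $K$. Rescaling the $x_i$ changes
neither $\gamma$ nor the $W_i$. In particular $K$ contains the vectors
$(0,\ldots,x_i,\ldots,0)$. We work on a dense open subset $U$, stable under
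rescaling, on which $K$ and the $W_i$ have constant dimension.

Suppose that $P=x_1+\cdots+x_k$ is a smooth point of $\Sigma$. The differential
of the addition map $\sigma:U\to\Sigma$ has image $T_1+\cdots+T_k$, which is
all of $T_P\Sigma$ for dimension reasons. The same holds at nearby points, so
locally $\gamma=g\circ\sigma$ and $K=\{(v_i):\sum v_i\in L_P\}$. Therefore
\begin{equation}\label{LP}
x_1,\ldots,x_k\in L_P\subset W_1+\cdots+W_k .
\end{equation}
Moreover, for $v\in V_{ij}$ with $1\leq i<j\leq k$, the space $K$ contains the
vector with $v$ in place $i$, $-v$ in place $j$ and $0$ elsewhere. This proves
the first of the two following relations, for general $x_0,\ldots,x_k$ and
$i\geq1$:
\begin{equation}\label{Wi}
\sum_{j\neq0}V_{ij}\subset W_i,\qquad W_i\cap T_0=0 .
\end{equation}
The second is an open condition on $\hX\times U$, so it suffices to check it at
one point. Let $F$ be a component of a fibre of $\gamma$ in $U$. It is smooth,
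with tangent spaces $K$, and stable under rescaling. Its $i$-th projection is
dense in the cone over a closed irreducible $\Gamma\subset X$. The value of
$\gamma$ on $F$ is a hyperplane tangent to $X$ along $\Gamma$. At a general
point of $F$ we have $W_i\subset T_{x_i}\widehat\Gamma$, so lemma
\ref{tangence} gives $W_i\cap T_0=0$ for general $x_0$.

By (\ref{Wi}), $V_{i0}\cap\sum_{j\neq0}V_{ij}=0$. The points being general, we
may permute them: $V_{il}\cap\sum_{j\neq l}V_{ij}=0$ whenever $l\neq i$. So the
sum $\sum_jV_{ij}\subset T_i$ is direct. Its dimension is
$1+k\delta=n+1=\dim T_i$. Using (\ref{Wi}) again, we get
\begin{equation}\label{Ti}
T_i=\bigoplus_jV_{ij},\qquad W_i=\bigoplus_{j\neq0}V_{ij}\quad(i\geq 1
\mbox{ for the latter}).
\end{equation}
Since $S^kX=\p^N$, Terracini's lemma gives $V=\sum T_i=\sum_{i\leq j}V_{ij}$,
and the last sum is direct by (\ref{dimV}). This is point 2. Point 3 for $l=0$
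follows from (\ref{Ti}) and from (\ref{LP}) applied to
$(c_1x_1,\ldots,c_kx_k)$. The other values of $l$ follow by symmetry.
\fin

If $I\in V$ is the sum of a frame, let $\F_I$ be the set of all frames with
sum $I$. Since $\sum T_i=V$, it is a manifold, with tangent space
$\{(v_i)\in\prod T_i:\sum v_i=0\}$. For $v\in V_{ij}$, $i<j$, let $\partial_v$
be the tangent vector with $v$ in place $i$, $-v$ in place $j$ and $0$
elsewhere. The map
$$\phi:\F_I\times\C^{k+1}\to V,\qquad\phi(x,t)=\sum t_ix_i,$$
has derivatives
\begin{equation}\label{dphi}
\frac{\partial\phi}{\partial t_i}=x_i,\qquad\partial_v\phi=(t_i-t_j)v .
\end{equation}
They show that a general pair of vectors can be diagonalised in one frame:

\begin{lemm}\label{diag}
A general $I\in V$ is the sum of a frame. If $I$ is the sum of a frame, then a
general $A\in V$ equals $\phi(x,t)$ for some $x\in\F_I$ and distinct $t_i$.
Moreover the points $[x_0]$, for $x\in\F_I$, are dense in $X$.
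\end{lemm}

\dem Use point 2 of proposition \ref{peirce}. The addition map is a submersion
at any frame. By (\ref{dphi}), $\phi$ is a submersion wherever the $t_i$ are
distinct. The vectors $\partial_v$, $v\in V_{0j}$, show that $x\mapsto[x_0]$ is
a submersion from $\F_I$ to $X$. So these three algebraic maps are dominant.
\fin

\section{Identifying the determinant}

The next statement is due to Zak \cite[p.~136]{zak}, and is an input in
\cite{chaput}. The idea of the proof below is that $k$ of the points where a
general line meets $S^{k-1}X$ already determine a frame. This leaves room for
only one more point.

\begin{prop}\label{degre}
The polynomial $Q$ has degree $k+1$.
\end{prop}

\dem Let $d=\deg Q$. Let $B\subset V\times V$ be the dense open set of pairs
$(I,A)$ such that the polynomial $Q(A-\lambda I)$ has $d$ simple roots. For
such a root $\lambda$, the point $A-\lambda I$ is smooth on $\Sigma$. By lemma
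\ref{diag}, a general pair can be written
\begin{equation}\label{paire}
I=\sum x_i,\qquad A=\sum t_ix_i,
\end{equation}
with $x$ a frame and the $t_i$ distinct. Each $t_l$ is a root, because
$A-t_lI=\sum_{i\neq l}(t_i-t_l)x_i$ is a sum of $k$ elements of $\hX$. So
$d\geq k+1$.

Let $Z$ be the variety of tuples $(I,A,t_0,\ldots,t_k)$, where $(I,A)\in B$ and
the $t_i$ are distinct roots. It is finite over $B$. It is also irreducible,
being open in a $GL_2$-bundle over the variety of the uniform position
statement. The tuples which satisfy (\ref{paire}) for some frame form a
constructible subset of $Z$ dominating $B$. Its complement thus has dimension
less than $\dim B$. So, for a general pair $(I,A)$, {\it every} sequence of
$k+1$ distinct roots comes from a frame.

Fix such a pair, and suppose that it has $k+2$ distinct roots
$t_0',t_0,t_1,\ldots,t_k$. Choose a frame $x$ for $(t_0,t_1,\ldots,t_k)$ and a
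frame $x'$ for $(t_0',t_1,\ldots,t_k)$. The spaces $V_{ij}$ and $V^l$ will be
those of $x$. For $l\geq1$, point 3 of proposition \ref{peirce} applies to
$P=A-t_lI$ in both frames, and gives $x_i'\in L_P\subset V^l$ for $i\neq l$.
Intersecting over $l$, we find
$$x_0'\in\C x_0,\qquad x_i'\in\C x_0\oplus V_{0i}\oplus\C x_i\quad(i\geq1).$$
The component of $x_i'$ in $V_{0i}$ is then that of $\sum x_j'=I=\sum x_j$,
which is zero. So $x_i'$ is on the line $(x_0x_i)$. It is not proportional to
$x_0'$, hence it is proportional to $x_i$ by point 1. Now $\sum x_i'=\sum x_i$
forces $x'=x$. The two expressions of $A$ then give $t_0'=t_0$, a
contradiction.
\fin

\section{Constructing the Jordan algebra}

Fix a general $I\in V$ and normalise $Q$ by $Q(I)=1$. Let $A=\phi(x,t)$, with
$x\in\F_I$. The polynomial $Q(\lambda I-A)$ is monic of degree $k+1$ and
vanishes at the $t_i$. Therefore, for distinct $t_i$ and then for all $t$,
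$$Q(\lambda I-A)=\prod(\lambda-t_i).$$
In particular $Q(A)=\prod t_i$. The coefficient of $\lambda^{k+1-m}$ on the
left is a form of degree $m$ in $A$. So Newton's formulas provide a quadratic
form $q_2$ and a cubic form $q_3$ on $V$ such that, for all $x\in\F_I$ and
all $t$,
$$q_2(A)=\sum t_i^2,\qquad q_3(A)=\sum t_i^3 .$$
Denote their polarisations by $\langle.,.\rangle$ and $q_3(.,.,.)$.

Given a frame $x\in\F_I$, let $y_i\in V^*$ be the coordinate along $x_i$ in the
decomposition $V=\bigoplus V_{jl}$. Suppose that $f$ is a polynomial on $V$ and
that $f(\phi(x,t))=h(t)$ does not depend on $x$. Then (\ref{dphi}) gives
$d_Af=\sum\frac{\partial h}{\partial t_i}y_i$, for distinct $t_i$ and then for
all $t$. Taking $f=q_2,q_3,Q$, we obtain
\begin{equation}\label{grad}
\langle x_i,.\rangle=y_i,\qquad q_3(A,A,.)=\sum t_i^2y_i,\qquad
d_AQ=\sum_i\Big(\prod_{j\neq i}t_j\Big)y_i .
\end{equation}

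\begin{lemm}
The form $\langle.,.\rangle$ is non-degenerate.
\end{lemm}

\dem Let $R$ be in its kernel. By (\ref{grad}), $y_i(R)=0$ for every frame in
$\F_I$, so $d_AQ(R)=0$ on the image of $\phi$, which is dense. Thus $Q$ is
invariant under the translations by $\C R$, and $R\in L_P$ at every smooth
point $P$ of $\Sigma$. Fix $x\in\F_I$. The points $P=I-x_l$ are smooth on
$\Sigma$, since $d_PQ=y_l$. By proposition \ref{peirce}, $R\in\bigcap_lV^l=0$.
\fin

We can now define a commutative product on $V$ by
$$\langle A*B,C\rangle=q_3(A,B,C).$$

\rem Up to constants, $q_2$ and $q_3$ are the second and third derivatives of
$\log Q$ at $I$. So the product is the one used in \cite{mccrimmon} and
\cite{chaput}. The gain is that frames diagonalise it.

\begin{prop}\label{jordan}
For $x\in\F_I$ and $A=\sum t_ix_i$, the operator $M_A$ acts on $V_{ij}$ as the
scalar $(t_i+t_j)/2$, for all $i\leq j$. The algebra $V$ is a simple Jordan
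algebra of rank $k+1$, with identity $I$.
\end{prop}

\dem By (\ref{grad}), $A^2=\sum t_i^2x_i$. In other words, on
$\F_I\times\C^{k+1}$,
$$\phi(x,t)*\phi(x,t)=\phi\big(x,(t_0^2,\ldots,t_k^2)\big).$$
Differentiating this identity with (\ref{dphi}) yields
$$2A*x_i=2t_ix_i,\qquad 2(t_i-t_j)\,A*v=(t_i^2-t_j^2)\,v
\quad(v\in V_{ij},\ i<j).$$
This proves the first assertion for distinct $t_i$, hence for all $t$. In
particular $M_I$ is the identity.

The operators $M_A$ and $M_{A^2}$ are both scalar on each $V_{ij}$, so they
commute. By lemma \ref{diag}, this proves the Jordan identity for general $A$,
hence for all $A$. When the $t_i$ are distinct, $I$ and $A$ generate the
subalgebra $\bigoplus\C x_i$, so the rank is $k+1$.

Let $E\neq0$ be an ideal, and fix $x\in\F_I$. The $V_{ij}$ are the joint
eigenspaces of the $M_{x_l}$, so $E$ is the sum of its intersections with them.
Suppose that $E$ contains a non-zero $v\in V_{ij}$, and choose $u\in V$ with
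$\langle v,u\rangle\neq0$. Then
$$y_i(v*u)=q_3(x_i,v,u)=\langle x_i*v,u\rangle\neq0,$$
so $x_i\in E$. Hence $E$ contains every $V_{il}=x_i*V_{il}$. These spaces are
non-zero since $\delta>0$, so the same argument puts every $x_l$ in $E$. Thus
$I\in E$ and $E=V$.
\fin

It remains to recognise $X$ in this algebra $J=(V,*)$. For $x\in\F_I$, the
element $x_0$ is idempotent. The operator $M_{x_0}$ is $1$ on $\C x_0$, and $0$
or $1/2$ on the other $V_{ij}$. So $2M_{x_0}^2-M_{x_0}$ has image $\C x_0$, and
$x_0$ has rank one. By lemma \ref{diag}, $X\subset X_J$. Comparing
(\ref{dimV}) with $\dim J=k+1+ak(k+1)/2$ gives $a=\delta$. The irreducible
variety $X_J$ therefore has dimension $k\delta=n$, and $X=X_J$. Theorem
\ref{principal} is proved.
\fin

\section{Back to Severi varieties}

This section is not needed for theorem \ref{principal}. Severi varieties are
usually defined by $N=\frac32n+2$ and $S^1X\neq\p^N$, which imply
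$n\leq2\delta$ but do not mention $\delta_2$. Zak shows, for any $k$, that the
conditions on the higher defects are automatic \cite[ch.~V and VI]{zak}. The
method above gives this too, so that it also classifies Severi varieties
starting from their usual definition.

\begin{prop}[Zak]
Let $k\geq2$. If $S^{k-1}X\neq\p^N$ and $n\leq k\delta$, then $X$ is a
$k$-Scorza variety.
\end{prop}

\dem Let $\Sigma$ be the affine cone over $S^{k-1}X$. Repeat the proof of
proposition \ref{peirce}, with $g$ and $\gamma$ taking values in a
Grassmannian, and with lemma \ref{tangence} applied to any hyperplane
containing $\gamma(F)$. This gives (\ref{Wi}), and the sum $\sum_jV_{ij}$ is
direct. So $1+k\delta\leq n+1$. Hence $n=k\delta$ and (\ref{Ti}) holds.

Put $H=T_1+\cdots+T_k\neq V$. By (\ref{Ti}), $T_0\subset\C x_0+H$ for general
$x_0$. The projection of $X$ from $\p H$ thus has zero differential, and is
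constant. As $X$ is non-degenerate, $H$ is a hyperplane, $x_0\notin H$, and
$V=\sum V_{ij}$.

To see that this sum is direct, consider a relation $\sum_{i\leq j}v_{ij}=0$,
with $v_{ij}\in V_{ij}$. All the $V_{ij}$ except $V_{00}$ lie in $H$, so
$v_{00}=0$. By symmetry all the $v_{ii}$ vanish. Now let $x_1$ vary, with
$x_2,\ldots,x_k$ fixed, and choose an equation $y$ of $H$ depending
holomorphically on $x_1$. Let $y_v$ be its derivative in the direction
$v\in V_{01}$. The form $y_v$ vanishes on $T_2,\ldots,T_k$, and
$y_v(x_1)=-y(v)=0$. If it also vanishes on $V_{01}$, then it vanishes on $H$.
In that case $(v,0,\ldots,0)\in K$, so $v\in W_1\cap T_0=0$. Hence
$v\mapsto y_v|_{V_{01}}$ is an isomorphism from $V_{01}$ to its dual. Applying
the forms $y_v$ to our relation gives $v_{01}=0$. By symmetry all the $v_{ij}$
vanish.

It follows that adding $T_i$ to $T_0+\cdots+T_{i-1}$ raises the dimension by
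$1+(k-i)\delta$. By Terracini's lemma, $\delta_i=i\delta$ for $i\leq k$, and
$k_0=k$.
\fin

\end{document}
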